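\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\complexes}{\mathbb C}
\newcommand{\A}{{\mathcal A}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The sign representation theorem for Shephard groups]
{An elementary proof of the sign representation theorem for Shephard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Unitary reflection group, Shephard group, coinvariant algebra,
Hessian, Bezoutian}

\begin{abstract}
In the coinvariant algebra of a Shephard group, the defining polynomial of
the reflection arrangement generates an analogue of the sign representation.
Orlik, Reiner and Shepler showed that its annihilator is the Jacobian ideal
of an invariant of minimal degree. We derive their theorem from Chevalley's
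theorem and one count of reflecting hyperplanes. The proof needs no
logarithmic forms and no theory of complete intersections. The smoothness of
the minimal invariant and the formula for its Hessian, which were
case-by-case inputs to the original proof, become consequences.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

For a finite Coxeter group, the product of the positive roots spans a copy of
the sign representation in the coinvariant algebra. Its annihilator is
generated by the coordinate functions, which are, up to a factor of $2$, the
partial derivatives of the invariant $x_1^2+\cdots+x_\ell^2$. This note is
about the corresponding statement for {\it Shephard groups}, the symmetry
groups of regular complex polytopes \cite{Shephard, Coxeter}.

Let $G$ be such a group, acting on a unitary space $V$ of dimension $\ell$,
and put $S=\complexes[V]$. We write
\begin{enumerate}
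\item[$\bullet$] $I$ for the ideal of $S$ generated by the homogeneous
$G$-invariants of positive degree;
\item[$\bullet$] $f$ for any nonzero homogeneous invariant of the least
positive degree $d$;
\item[$\bullet$] $K$ for the ideal generated by
$\del f/\del x_1,\ldots,\del f/\del x_\ell$;
\item[$\bullet$] $Q$ for a product of linear forms, one defining each
reflecting hyperplane.
\end{enumerate}
The main result of Orlik, Reiner and Shepler \cite[Theorem~2]{ORS} reads as
follows.

\begin{theorem}
\label{main}
Let $G$ be a Shephard group. The map $\phi:S\to S/I$ given by $\phi(p)=Qp+I$
has kernel $K$. It thus induces an isomorphism from $S/K$ to $Q\cdot(S/I)$.
\end{theorem}

The proof in \cite{ORS}, which is the only one we know of in the literature,
draws on three bodies of work.
\begin{enumerate}
\item[(a)] The freeness of reflection arrangements, the duality between
logarithmic derivations and forms \cite{OrlikTerao}, and the structure of
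anti-invariant forms \cite{SheplerTerao, Shepler}.
\item[(b)] Orlik and Solomon's case-by-case theorems that $f$ has an isolated
critical point and that its Hessian is a prescribed product of linear forms
\cite{OrlikSolomon}.
\item[(c)] Gorenstein duality for complete intersections, and the theorem of
Scheja and Storch that the Jacobian spans the socle \cite{SchejaStorch}.
\end{enumerate}

We assume none of these. Averaging over $G$ gives an explicit linear
functional $\mu$ on $S$, and one lemma, proved by Cramer's rule and applied
twice, gives
$$
I=\{p:\mu(pS)=0\},\qquad K=\{p:\mu(QpS)=0\}.
$$
The theorem can be read off from these two formulas. The lemma does not ask
for a regular sequence, so we need no information on the critical points of
$f$. We do need its Hessian to be nonzero, and we prove this for all
irreducible reflection groups at once. The classification is still used, but
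only for the numerical identity in Lemma~\ref{count}.

The plan of comparing a duality for $I$ with one for $K$ comes from
\cite{ORS}. Our two tools, the Bezoutian and a derivation introduced by
Gordan and Noether, are classical, and we give their sources as they appear.

Section~\ref{review} sets up notation, and Section~\ref{Shephard-groups}
contains the count of hyperplanes. We prove Theorem~\ref{main} in
Section~\ref{main-section}, and recover the results in (b) in
Section~\ref{remarks}.

\section{Notation and review of reflection groups}
\label{review}

Throughout, $G\subset GL(V)$ is a nontrivial irreducible finite group
generated by unitary reflections. It acts on $S$ by $g(p)(v)=p(g^{-1}v)$, and
on derivations of $S$ by $g(\theta)=g\circ\theta\circ g^{-1}$. Irreducibility
excludes invariant linear forms, so $d\geq 2$.

Given linear coordinates $x_1,\ldots,x_\ell$, put $\del_i=\del/\del x_i$ and
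$$
\Jac(h_1,\ldots,h_\ell)=\det(\del_jh_i),\qquad
\Hess(p)=\Jac(\del_1p,\ldots,\del_\ell p).
$$
By the {\it Jacobian criterion}, $\Jac(h_1,\ldots,h_\ell)\neq0$ exactly when
the $h_i$ are algebraically independent. We say that a polynomial
{\it divides} a derivation $\sum_i\eta_i\del_i$ if it divides every $\eta_i$.
This does not depend on the coordinates.

Let $\A$ be the set of reflecting hyperplanes. For $H\in\A$, choose a linear
form $\alpha_H$ with kernel $H$. These forms span $V^*$, since their span is
nonzero and $G$-stable. The pointwise stabilizer of $H$ is cyclic, of order
$e_H\geq2$. Put
$$
Q=\prod_{H\in\A}\alpha_H,\qquad J=\prod_{H\in\A}\alpha_H^{e_H-1},
$$
so that $\deg J$ is the number of reflections in $G$. We quote one theorem of
invariant theory.

\begin{theorem}[Shephard--Todd \cite{ShephardTodd}, Chevalley \cite{Chevalley}]
\label{CST}
The algebra $S^G$ has $\ell$ algebraically independent homogeneous generators
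$f_1,\ldots,f_\ell$, and $\sum_i(\deg f_i-1)$ is the number of reflections in
$G$. \qed
\end{theorem}

In particular $I=(f_1,\ldots,f_\ell)$. Call a polynomial or a derivation
{\it skew} if each $g\in G$ multiplies it by $\det(g)$. The next lemma is the
usual computation at a single hyperplane. Its first two parts are standard
(see \cite{Steinberg, OrlikTerao}), and computations like the third are made
for differential forms in \cite{Shepler}.

\begin{lemma}
\label{local}
With notation as above:
\begin{enumerate}
\item[(i)] $g(Q)=\det(g)^{-1}Q$ for all $g\in G$.
\item[(ii)] Every skew polynomial is divisible by $J$.
\item[(iii)] Every skew derivation divisible by $Q$ is divisible by $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $H\in\A$, put $e=e_H$, and let $s$ generate the pointwise stabilizer of
$H$. Then $\zeta=\det(s)$ is a primitive $e$th root of unity. Choose
coordinates {\it adapted to $H$}, meaning that $x_1=\alpha_H$ and that $s$
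fixes $x_2,\ldots,x_\ell$. Then $s$ multiplies a monomial with $x_1$-exponent
$k$ by $\zeta^{-k}$. It multiplies $\del_1$ by $\zeta$ and fixes the other
$\del_i$.

(i) Since $s$ permutes $\A$, it multiplies $Q$ by a scalar. Some monomial of
$Q$ has $k=1$, so the scalar is $\zeta^{-1}$. As $H$ varies, the elements $s$
generate $G$.

(ii) Each monomial of a skew polynomial has $k\equiv-1\pmod e$, so
$k\geq e-1$. This holds for every $H$, and the $\alpha_H$ are pairwise
coprime.

(iii) Let $\sum_i\eta_i\del_i$ be the derivation. For $i>1$, the monomials of
$\eta_i$ have $k\equiv-1\pmod e$. Those of $\eta_1$ have $k\equiv0\pmod e$,
and also $k>0$ because $Q$ divides $\eta_1$. In both cases $k\geq e-1$, and
we finish as in (ii).
\end{proof}

\section{Shephard groups}
\label{Shephard-groups}

Shephard groups are irreducible unitary reflection groups. By their
classification \cite{Shephard, Coxeter}, each is a real reflection group, a
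monomial group $G(r,1,\ell)$ with $r\geq3$, or one of the fifteen groups in
the table below. We need only the following property. It is the equality of
degrees that underlies Orlik and Solomon's formula for the Hessian, and it can
be checked without computing any exceptional invariant.

\begin{lemma}
\label{count}
For a Shephard group,
\begin{equation}
\label{identity}
\deg J-\deg Q=\ell(d-2).
\end{equation}
\end{lemma}

\begin{proof}
The left side is $\sum_H(e_H-2)$. A real group has $d=2$ and all $e_H=2$. The
invariants of $G(r,1,\ell)$ are the symmetric polynomials in
$x_1^r,\ldots,x_\ell^r$, so $d=r$. Its $\ell$ coordinate hyperplanes have
$e_H=r$, and its other hyperplanes have $e_H=2$.

For the remaining groups, let $n_e$ be the number of hyperplanes with
$e_H=e$. We take $d$ and $n_e$ from the standard tables
\cite{ShephardTodd, Cohen}, \cite[Appendix~D]{LehrerTaylor}. No $e_H$
exceeds $5$.
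$$
\begin{array}{l|l|c|c|ccc|c}
\text{groups}&\text{symbols}&\ell&d&n_3&n_4&n_5&\ell(d-2)\\ \hline
G_4,\ G_6       &3[3]3,\ 3[6]2         &2&4 &4 &0&0 &4\\
G_5,\ G_{14}    &3[4]3,\ 3[8]2         &2&6 &8 &0&0 &8\\
G_8,\ G_9       &4[3]4,\ 4[6]2         &2&8 &0 &6&0 &12\\
G_{10}          &4[4]3                 &2&12&8 &6&0 &20\\
G_{16},\ G_{17} &5[3]5,\ 5[6]2         &2&20&0 &0&12&36\\
G_{18}          &5[4]3                 &2&30&20&0&12&56\\
G_{20},\ G_{21} &3[5]3,\ 3[10]2        &2&12&20&0&0 &20\\
G_{25},\ G_{26} &3[3]3[3]3,\ 2[4]3[3]3 &3&6 &12&0&0 &12\\
G_{32}          &3[3]3[3]3[3]3         &4&12&40&0&0 &40
\end{array}
$$
In each row the last entry equals $n_3+2n_4+3n_5$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{main-section}

We prepare with two lemmas. The first involves no group. Its proof is the
Bezoutian computation familiar from the theory of residues and traces
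\cite{SchejaStorch}, and its statement is akin to Wiebe's criterion for
complete intersections \cite{Wiebe} (see also \cite{SimonStrooker, Elias}).
The computation suffices by itself here because the functional is given in
advance.

A linear functional on $S$ is {\it supported in degree $\tau$} if it kills the
homogeneous polynomials of every other degree.

\begin{lemma}
\label{duality}
Let $h_1,\ldots,h_\ell\in S$ be homogeneous of positive degrees
$t_1,\ldots,t_\ell$, and let $L$ be the ideal they generate. Suppose that
$\lambda:S\to\complexes$ is linear, is supported in degree
$\tau=\sum_i(t_i-1)$, and satisfies
$$
\lambda(L)=0,\qquad \lambda(\Jac(h_1,\ldots,h_\ell))\neq0.
$$
Then $L=\{p\in S:\lambda(pS)=0\}$.
\end{lemma}

\begin{proof}
Take a second set of variables $y_1,\ldots,y_\ell$. In $\complexes[x,y]$ we
have
\begin{equation}
\label{difference}
h_i(x)-h_i(y)=\sum_j a_{ij}\,(x_j-y_j),\qquad
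a_{ij}=\int_0^1(\del_jh_i)\bigl((1-z)x+zy\bigr)\,dz.
\end{equation}
The determinant $B=\det(a_{ij})$ is homogeneous of degree $\tau$. Since
$a_{ij}(0,y)=(\del_jh_i)(y)/t_i$, we have
$B(0,y)=\Jac(h_1,\ldots,h_\ell)(y)/(t_1\cdots t_\ell)$.

Let $\lambda_y:\complexes[x,y]\to\complexes[x]$ be the $\complexes[x]$-linear
map that applies $\lambda$ in the variables $y$. A monomial of $B$ involving
some $x_j$ has $y$-degree less than $\tau$, so $\lambda_y$ kills it. Hence
$\lambda_y(B)=\lambda_y(B(0,y))$ is a nonzero constant $c$.

Now suppose that $\lambda(pS)=0$. Cramer's rule, applied to
\eqref{difference}, puts each $(x_j-y_j)B$ in the ideal generated by the
$h_i(x)-h_i(y)$. As $p(x)-p(y)$ lies in the ideal generated by the $x_j-y_j$,
there are $b_i\in\complexes[x,y]$ with
$$
\bigl(p(x)-p(y)\bigr)B=\sum_i\bigl(h_i(x)-h_i(y)\bigr)b_i.
$$
Apply $\lambda_y$, which kills all multiples of $p(y)$ and of the $h_i(y)$.
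The result is $c\,p=\sum_ih_i\,\lambda_y(b_i)$, so $p\in L$. The opposite
inclusion holds because $L$ is an ideal killed by $\lambda$.
\end{proof}

The derivation $\theta$ in the next proof, and the fact that translation along
it preserves the partial derivatives, are due to Gordan and Noether
\cite{GordanNoether}; see \cite{deBondt} for a modern account. We observe that
the reflecting hyperplanes force $\theta$ to vanish.

\begin{lemma}
\label{hessian}
If $G$ is an irreducible unitary reflection group and $F$ is a nonconstant
$G$-invariant, then $\Hess(F)\neq0$.
\end{lemma}

\begin{proof}
We first show that each $\alpha_H$ divides a nonzero directional derivative
of $F$. The vectors $v$ with $\del_vF=0$ form a proper $G$-stable subspace, so
$\del_vF\neq0$ whenever $v\neq0$. In coordinates adapted to $H$, the invariant
$F$ is a polynomial in $x_1^{e_H},x_2,\ldots,x_\ell$, so $x_1=\alpha_H$
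divides $\del_1F$.

Now fix coordinates, put $h_i=\del_iF$, and suppose that $\Hess(F)=0$. By the
Jacobian criterion there is a nonzero polynomial $P$ with
$P(h_1,\ldots,h_\ell)=0$. Take $P$ of least degree, and set
$$
u_i=(\del_iP)(h_1,\ldots,h_\ell),\qquad \theta=\sum_iu_i\del_i.
$$
The choice of $P$ ensures that $\theta\neq0$. Since $\del_ih_j=\del_jh_i$,
$$
\theta(h_j)=\sum_iu_i\,\del_jh_i=\del_j\bigl(P(h_1,\ldots,h_\ell)\bigr)=0.
$$
The $u_i$ are polynomials in the $h_j$, so $\theta$ also kills its own
coefficients. Taylor's formula therefore takes the form
$$
p\bigl(x+t\,u(x)\bigr)=\sum_{k\geq0}\frac{t^k}{k!}\,\theta^k(p)
\qquad(p\in S).
$$
Thus the substitution $x\mapsto x+t\,u(x)$ is a ring homomorphism $S\to S[t]$
fixing every directional derivative of $F$. It sends $\alpha_H$ to
$\alpha_H+t\,\theta(\alpha_H)$. By the first paragraph, this image divides a
nonzero polynomial that does not involve $t$, which forces
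$\theta(\alpha_H)=0$. The $\alpha_H$ span $V^*$, so $\theta=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The operator
$$
\pi=\frac1{|G|}\sum_{g\in G}\det(g)^{-1}g
$$
projects polynomials onto skew polynomials, and derivations onto skew
derivations. By Lemma~\ref{local}(ii), $\pi(p)/J$ is a polynomial for every
$p\in S$, so we may define
$$
\mu(p)=\frac{\pi(p)}{J}(0),\qquad \lambda(p)=\mu(Qp).
$$
The functional $\mu$ is supported in degree $\deg J$, which equals
$\sum_i(\deg f_i-1)$ by Theorem~\ref{CST}. The functional $\lambda$ is
supported in degree $\deg J-\deg Q$, which equals $\ell(d-2)$ by
Lemma~\ref{count}. We check the other hypotheses of Lemma~\ref{duality}, for
$\mu$ with $f_1,\ldots,f_\ell$ and for $\lambda$ with
$\del_1f,\ldots,\del_\ell f$.

\smallskip
{\it The functionals kill the ideals.}
We have $\pi(f_ip)=f_i\,\pi(p)$ and $f_i(0)=0$, so $\mu(I)=0$. An element of
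$K$ has the form $\theta(f)$ for a derivation $\theta$. The derivation
$\pi(Q\theta)$ is skew, and is divisible by $Q$ by Lemma~\ref{local}(i). By
Lemma~\ref{local}(iii) it equals $J\eta$ for a derivation $\eta$. As $f$ is
invariant,
$$
\pi\bigl(Q\,\theta(f)\bigr)=\bigl(\pi(Q\theta)\bigr)(f)=J\,\eta(f).
$$
Since $d\geq2$, the polynomial $\eta(f)$ vanishes at $0$. Hence
$\lambda(K)=0$.

\smallskip
{\it The functionals do not kill the Jacobians.}
By the chain rule, $g\in G$ multiplies $\Jac(f_1,\ldots,f_\ell)$ by $\det(g)$
and $\Hess(f)$ by $\det(g)^2$. So the two polynomials
$$
\Jac(f_1,\ldots,f_\ell)\qquad\text{and}\qquad Q\Hess(f)
$$
are skew. They are nonzero, by the Jacobian criterion and by
Lemma~\ref{hessian}, and both have degree $\deg J$. Each is therefore fixed by
$\pi$ and is a nonzero scalar multiple of $J$. This gives
$\mu(\Jac(f_1,\ldots,f_\ell))\neq0$ and $\lambda(\Hess(f))\neq0$.

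\smallskip
Applying Lemma~\ref{duality} to $I$ and then to $K$, we obtain
\[
Qp\in I\iff\mu(QpS)=0\iff\lambda(pS)=0\iff p\in K.\qedhere
\]
\end{proof}

\section{Remarks and questions}
\label{remarks}

\subsection{The minimal invariant}
All three properties of a Shephard group that \cite[Lemma~7]{ORS} takes from
Orlik and Solomon now follow. We saw in the proof that $\Hess(f)$ is a nonzero
scalar multiple of $J/Q=\prod_H\alpha_H^{e_H-2}$. Next,
$I\subset\ker\phi=K$, and the origin is the only common zero of $I$, so it is
the only critical point of $f$. Finally, $f$ is unique up to a scalar. For if
$f$ and $\tilde f$ were linearly independent invariants of degree $d$, then
$\Hess(af+b\tilde f)=c(a,b)\,J/Q$ for a binary form $c$ of degree $\ell$, and
a nontrivial zero of $c$ would contradict Lemma~\ref{hessian}.

\subsection{Solomon--Terao algebras}
The product of $Q$ with a Hessian also occurs in work of Abe, Maeno, Murai
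and Numata \cite[\S3]{AMMN}, where it spans the socle of the Solomon--Terao
algebra of a free arrangement. They assume that the chosen polynomial has an
isolated critical point on every flat, and they use the socle of a complete
intersection. Approaching Theorem~\ref{main} in that way would again call for
results of the types (a), (b) and (c) in Section~\ref{introduction}.

\subsection{Other reflection groups}
Section~\ref{main-section} proves $\ker\phi=K$ for every irreducible unitary
reflection group satisfying \eqref{identity}, and this includes the Coxeter
groups with branched diagrams. One half of \eqref{identity} needs no
classification. For any irreducible $G$, the polynomial $Q\Hess(f)$ is nonzero
and skew, so
$$
\deg J-\deg Q\leq\ell(d-2).
$$
We have only the table for the other half. A positive answer to the following
question would make the whole proof uniform.

\begin{question}
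Can one construct, directly from a regular complex polytope, a nonconstant
invariant of its group having degree at most
$2+\frac1\ell\sum_{H\in\A}(e_H-2)$?
\end{question}

\end{document}
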